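\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}

\theoremstyle{plain}
    \newtheorem{thm}{Theorem}[section]
    \newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
    \newtheorem{rem}[thm]{Remark}

\title[Prescribed fibres over Cantor minimal systems]
{Prescribed fibres over Cantor minimal systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Deeley, Putnam and Strung proved that every Cantor minimal system has a
minimal extension whose fibres are points and copies of the attractor of a
given system of injective contractions. For a contractible attractor, the
extension can be chosen to leave the $K$-theory and the invariant measures
unchanged. We give a short proof of both statements, valid with any
non-empty compact metric space in place of the attractor. The extension is
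cut out of a product by a single rule, its fibres are read off from that
rule, and its minimality takes one limit.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A \emph{dynamical system} is a pair $(X,\varphi)$, where $X$ is a non-empty
compact metrizable space and $\varphi$ is a homeomorphism of $X$. It is
\emph{minimal} when $X$ is the only non-empty closed set $Z$ with
$\varphi(Z)=Z$, and it is a \emph{Cantor minimal system} when, in addition,
$X$ is homeomorphic to the Cantor set. A system
$(\tilde{X},\tilde{\varphi})$ is an \emph{extension} of $(X,\varphi)$ if it
comes with a \emph{factor map}, that is, a continuous surjection
$\pi:\tilde{X}\to X$ such that $\pi\circ\tilde{\varphi}=\varphi\circ\pi$.
The sets $\pi^{-1}\{x\}$ are the \emph{fibres}. By an invariant measure we
always mean an invariant Borel probability measure.

The space underlying a minimal system need not look the same at all of its
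points. Floyd \cite{Floyd} showed this by extending an odometer so that
some fibres are arcs and the others are points. Variations on his example
were studied by Auslander \cite{Aus} and by Haddad and Johnson \cite{HJ},
and Gjerde and Johansen \cite{GJ} carried it out over an arbitrary Cantor
minimal system.

Deeley, Putnam and Strung \cite[Theorems 1.5 and 1.6]{DPS} replaced the arc
by any compact metric space $C$ which is the union of its images under
finitely many injective contractions. Their motivation was the case of the
cube $[0,1]^d$, which they used to construct groupoid models of
classifiable $C^*$-algebras \cite{DPS2}. Their proof represents the base by
an ordered Bratteli diagram and labels the edges with contractions and
identity maps. The lifted map is defined in three cases and then shown to
be continuous, and minimality is proved by diameter estimates in two cases.

There is also a general method of producing such extensions, known as the
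semicocycle construction; see Downarowicz and Durand \cite{DD} and Fuhrmann
and Kwietniak \cite{FK}. One records the values of a discontinuous function
along orbits which avoid its discontinuities, and then takes a closure.
Glasner and Megrelishvili \cite{GM} remark, referring to earlier work, that
any compact separable space can be made to occur as a fibre of a minimal
extension which is almost one-to-one. The closest argument to ours is that
of Dai, Deng, Shi, Wu and Yang \cite[Section 5]{DDSWY}. Working over a
particular Cantor minimal system, they realize certain continua as fibres
by using a function whose cluster set at each singular point is the whole
continuum. When the extension is defined as a closure in this way, one has
to find out which points it contains. One shows that deleting the singular
orbits leaves a dense set and does not shrink the cluster sets, for which
\cite{DDSWY} uses Baire category. One then deduces that the closure maps
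onto the base, and bounds each fibre from above and from below by limit
arguments. Minimality is proved after that.

Our aim is a proof which needs neither the diagram nor the analysis of a
closure. We too record the values of a function along orbits, and we claim
no novelty for that idea or for the freedom it gives in the choice of $C$.
The simplification is to define the extension by closed conditions on the
coordinates, and to impose no condition at the one singular point.
Surjectivity and the shape of the fibres are then immediate, and no set has
to be shown to be dense. A single limit gives minimality, and keeping only
finitely many of the conditions gives the $K$-theory. Inserting a whole
space at a singular point is a familiar device in general topology: as a
space, our extension is a resolution in the sense of Fedorchuk (see
\cite{Wat}).

We prove the following two theorems. They contain Theorems 1.5 and 1.6 of
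\cite{DPS}, which have the same conclusions under the additional hypothesis
on $C$ described above.

\begin{thm}
\label{main}
Let $(X,\varphi)$ be a Cantor minimal system and $C$ a non-empty compact
metric space. Then there are a minimal system
$(\tilde{X},\tilde{\varphi})$ and a factor map $\pi:\tilde{X}\to X$ such
that every fibre of $\pi$ is either a single point or homeomorphic to $C$,
and fibres of both kinds occur.
\end{thm}

\begin{thm}
\label{second}
The extension in Theorem \ref{main} can be chosen so that $\pi$ induces a
bijection from the invariant measures of $(\tilde{X},\tilde{\varphi})$ to
those of $(X,\varphi)$ and so that, if $C$ is contractible,
\[
\pi^*:K^*(X)\to K^*(\tilde{X})
\]
is an isomorphism.
\end{thm}

\section{The construction and proofs}

Identify $X$ with the space of sequences $(x_1,x_2,\ldots)$ of zeros and
ones. Let $o$ be the zero sequence and, for $k\geq1$, let $U_k$ be the
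clopen set of sequences whose first $1$ is in position $k$. These sets
partition $X\setminus\{o\}$. Choose $a_1,a_2,\ldots$ in $C$ so that every
point of $C$ is the limit of a subsequence; for instance, list a countable
dense set with each element repeated infinitely often. Define
\[
\tilde{X}=\{(x,c)\in X\times C^{\Z}\mid
c_n=a_k \text{ whenever } \varphi^n(x)\in U_k\}.
\]
Put $\pi(x,c)=x$ and $\tilde{\varphi}(x,c)=(\varphi(x),\sigma(c))$, where
$\sigma$ is the shift, $\sigma(c)_n=c_{n+1}$.

The definition imposes one condition for each pair $(n,k)$. That condition
fails exactly on the open set $\varphi^{-n}(U_k)\times\{c\mid c_n\neq
a_k\}$, so $\tilde{X}$ is closed in the compact metrizable space
$X\times C^{\Z}$. The point $(\varphi(x),\sigma(c))$ satisfies condition
$(n,k)$ if and only if $(x,c)$ satisfies condition $(n+1,k)$. Hence the
homeomorphism $\varphi\times\sigma$ restricts to a homeomorphism
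$\tilde{\varphi}$ of $\tilde{X}$, and
$\pi\circ\tilde{\varphi}=\varphi\circ\pi$.

Write $O=\{\varphi^n(o)\mid n\in\Z\}$.

\begin{lemma}
\label{fibres}
If $x\notin O$, then $\pi^{-1}\{x\}$ is a single point. If
$\varphi^m(x)=o$, then $(x,c)\mapsto c_m$ is a homeomorphism from
$\pi^{-1}\{x\}$ onto $C$.
\end{lemma}

\begin{proof}
For fixed $x$, the conditions prescribe exactly one value for $c_n$ when
$\varphi^n(x)\neq o$, and leave $c_n$ free when $\varphi^n(x)=o$. The
latter happens for at most one $n$, because an infinite minimal system has
no periodic points.
\end{proof}

In particular, $\pi$ is onto. Both kinds of fibre occur, since $O$ is
non-empty and countable while $X$ is uncountable.

To prove minimality, let $Z\subseteq\tilde{X}$ be non-empty and closed,
with $\tilde{\varphi}(Z)=Z$. Then $\pi(Z)$ is non-empty, closed and
invariant, so it equals $X$. Thus $Z$ meets every fibre, and so contains
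the one-point fibres over $X\setminus O$. Now pick $u_k\in U_k$ for each
$k$, and note that $u_k\to o$. As $Z$ meets the fibre over $u_k$, the
compact set
\[
\{(x,c_0)\mid (x,c)\in Z\}\subseteq X\times C
\]
contains $(u_k,a_k)$ for every $k$. It therefore contains $(o,a)$ for every
$a\in C$. By Lemma \ref{fibres}, this says that $Z$ contains the whole
fibre over $o$. Being invariant, $Z$ contains all the fibres over $O$, and
so $Z=\tilde{X}$. This proves Theorem \ref{main}.

\medskip

We prove Theorem \ref{second} for the same extension, beginning with the
measures. By Lemma \ref{fibres}, $\pi$ restricts to an equivariant
bijection
\[
\tilde{X}\setminus\pi^{-1}(O)\to X\setminus O.
\]
This is a homeomorphism, since each $c_n$ is a locally constant function of
$x\in X\setminus O$. An invariant measure on $X$ gives the same mass to
each of the infinitely many points of $O$, so it vanishes on $O$. Applying
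this to $\pi_*\nu$, we see that an invariant measure $\nu$ on $\tilde{X}$
vanishes on $\pi^{-1}(O)$. All invariant measures of the two systems are
thus carried by the two Borel sets displayed above, and $\pi_*$ is a
bijection.

For the $K$-theory we approximate $\tilde{X}$ from the outside, as is done
in \cite{DPS}. We use two standard properties of the $K$-theory of compact
Hausdorff spaces. First, a homotopy equivalence induces an isomorphism.
Second, if $Y_1\supseteq Y_2\supseteq\cdots$ are compact, then restriction
induces an isomorphism $\varinjlim K^*(Y_N)\to K^*(\bigcap_N Y_N)$. (These
are homotopy invariance and continuity, \cite[Chapters 3, 6 and 8]{RLL},
applied to algebras of continuous functions.)

Suppose that $C$ is contractible. For $N\geq 1$, let
$\tilde{X}_N\subseteq X\times C^{\Z}$ be the compact set defined by the
conditions $(n,k)$ with $|n|\leq N$ and $k\leq N$, and let
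$\pi_N:\tilde{X}_N\to X$ be the projection. The corresponding clopen sets
$\varphi^{-n}(U_k)$ generate a finite clopen partition of $X$. For a member
$P$ of this partition we have $\pi_N^{-1}(P)=P\times D_P$, where
$D_P\subseteq C^{\Z}$ is obtained by fixing the values of finitely many
coordinates. Contracting all the other coordinates simultaneously shows
that $D_P$ is contractible. Hence $\pi_N$ is a homotopy equivalence, and
$\pi_N^*:K^*(X)\to K^*(\tilde{X}_N)$ is an isomorphism. The sets
$\tilde{X}_N$ decrease to $\tilde{X}$, and $\pi_N$ restricts to $\pi_{N+1}$
and to $\pi$. So $\pi^*$ is the direct limit of the isomorphisms $\pi_N^*$.
This proves Theorem \ref{second}.

\begin{rem}
In the case $C=[0,1]^d$ used in the applications, the extension of
\cite{DPS} is a subset of $X\times[0,1]^d$. Ours embeds there as well, by
\[
(x,c)\longmapsto\Bigl(x,\ \frac13\sum_{n\in\Z}2^{-|n|}c_n\Bigr).
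\]
Indeed, this map is continuous, and it is injective on the compact space
$\tilde{X}$ because distinct points of one fibre differ in exactly one
coordinate $c_n$. Since $\tilde{X}$ also contains a copy of $[0,1]^d$, its
covering dimension is $d$. Weighted sums along an orbit were used to
construct minimal spaces by Downarowicz, Snoha and Tywoniuk \cite{DST}.
\end{rem}

\end{document}
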